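\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\ord}{ord}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
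\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Grauert--Riemenschneider vanishing for determinantal singularities]{On Grauert--Riemenschneider vanishing for determinantal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal variety of any dimension and any positive characteristic which is locally a degeneracy locus of the expected codimension, and let $\pi\colon Y\to X$ be a resolution. We prove Kempf's criterion for $X$: its singularities are rational as soon as $\pi_*\omega_Y=\omega_X$. Consequently, Cohen--Macaulay singularities of embedding codimension at most two which are of klt type or $F$--rational satisfy Grauert--Riemenschneider vanishing. We also prove Elkik's deformation theorem for determinantal singularities.
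\end{abstract}

\maketitle

\section{Introduction}

This paper is about the higher direct images of $\cO_Y$ and $\omega_Y$ under a resolution $\pi\colon Y\to X$ in positive characteristic, mainly for the following class of singularities.

\begin{defn}\label{def:det}
A variety $X$ is \emph{determinantal} if it is locally isomorphic to a closed subscheme of a regular variety $S$ which is cut out by the $(r+1)$--minors of a map $\cO_S^a\to\cO_S^b$ together with $c_0\geq 0$ further functions, and which has codimension $(a-r)(b-r)+c_0$. Here $0\leq r<a\leq b$.
\end{defn}

The entries of the matrix are arbitrary functions. Determinantal varieties are Cohen--Macaulay \cite{HE71}. They include all local complete intersections and, by the Hilbert--Burch theorem, all Cohen--Macaulay varieties of embedding codimension two.

In characteristic zero we have $R^i\pi_*\omega_Y=0$ for $i>0$ by the theorem of Grauert and Riemenschneider. Duality turns this into Kempf's criterion \cite[p.~50]{KKMS}: a normal Cohen--Macaulay variety has rational singularities exactly when $\pi_*\omega_Y=\omega_X$. Elkik's theorems on canonical singularities and on deformations \cite{Elk81,Elk78} rest on the same vanishing.

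In characteristic $p>0$ the vanishing theorem is false \cite{Ray78,HK15}, even up to Frobenius nilpotence \cite{BBK23}. It holds when $X$ is regular \cite{CR11,CR15} and for klt threefolds with $p>5$ \cite{HW19,ABL22,BK23}; see \cite{Kaw26} for $F$--pure threefolds. Baudin, Kawakami and R\"osler \cite{BKR25} asked whether it holds for Cohen--Macaulay singularities of klt type. They proved that $R^1\pi_*\omega_Y=0$ for these, which settles dimension three.

We answer their question in all degrees and all dimensions when the embedding codimension is at most two, and more generally for determinantal singularities. In fact, the klt hypothesis can be weakened to Kempf's condition.

\begin{thm}\label{thm:main}
Let $X$ be a normal variety over a field of characteristic $p>0$. Assume that $X$ is locally of one of the following kinds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{itm:det} determinantal;
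\item\label{itm:two} Cohen--Macaulay of embedding codimension at most two;
\item\label{itm:aci} Cohen--Macaulay, of codimension three in a regular variety, and cut out there by four equations.
\end{enumerate}
If $X$ has a resolution $\pi\colon Y\to X$ with $\pi_*\omega_Y=\omega_X$, then $X$ has rational singularities and satisfies Grauert--Riemenschneider vanishing.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The condition $\pi_*\omega_Y=\omega_X$ is also necessary for rationality, by duality.
\item There is no restriction on $p$, and no Frobenius splitting or lifting is assumed. One resolution of $X$ is enough: we use neither log resolutions nor resolutions of any other variety.
\item We do not settle the question for arbitrary strongly $F$--regular singularities. Our method needs a model of $X$ as in Proposition~\ref{prop:zero}, and we do not have one even for Gorenstein singularities of codimension three.
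\end{enumerate}
\end{rem}

The theorem applies to the usual classes of mild singularities.

\begin{cor}\label{cor:klt}
Let $X$ be a normal variety which is locally as in \ref{itm:det}, \ref{itm:two} or \ref{itm:aci}, and let $\pi\colon Y\to X$ be a resolution. If $X$ is of klt type or $F$--rational, then
\[
R^i\pi_*\cO_Y=R^i\pi_*\omega_Y=R^i\pi_*W\cO_Y=0\qquad\text{for all }i>0.
\]
\end{cor}

This covers the strongly $F$--regular case. For Cohen--Macaulay varieties of klt type, \cite{BKR25} uses \cite{Bau25} to show that $R^i\pi_*W\cO_Y$ is killed by a power of $p$ when $X$ is projective with isolated singularities. For our classes it is zero, without these two assumptions.

The proof also gives Elkik's deformation theorem.

\begin{thm}\label{thm:elkik}
Let $X$ be a normal determinantal variety over a field of characteristic $p>0$, and let $\pi\colon Y\to X$ be a resolution. Let $D\subset X$ be a normal Cartier divisor which admits a resolution and has rational singularities. Then $R^i\pi_*\cO_Y$ and $R^i\pi_*\omega_Y$ vanish near $D$ for all $i>0$.
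\end{thm}

Note that $X$ is automatically determinantal near $D$ if $D$ has embedding codimension at most two.

Let us outline the argument. Following Kempf \cite{Kem73}, we replace $X$ by a zero locus $Z$ in a Grassmann bundle. A priori $Z$ may have components of excess dimension. The condition $\pi_*\omega_Y=\omega_X$ bounds the dimensions of its jet schemes, and this rules out such components. A Koszul complex then reduces us to a vanishing theorem on the Riemann--Zariski space of $\bA^n$ (Theorem~\ref{thm:vanishing}).

To prove that theorem, we lower the pole order of a cohomology class in small steps. Each step moves the generic point of $\bA^n$ along a disc on which the pole is worst at the centre. The disc is only defined over a field extension, which may be inseparable. A count of Chevalley--Warning type lets us choose this extension to be the function field of a variety with Euler characteristic prime to $p$, and such an extension kills no cohomology class.

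\section{Preliminaries}

\subsection{Notation and terminology}
A \emph{variety} is an integral separated scheme of finite type over a field $k$ of characteristic $p>0$. A \emph{resolution} is a projective birational morphism from a regular variety. We say that $X$ satisfies \emph{Grauert--Riemenschneider vanishing} if $R^i\pi_*\omega_Y=0$ for all $i>0$ and all resolutions $\pi\colon Y\to X$. It has \emph{rational singularities} if it is Cohen--Macaulay and $R\pi_*\cO_Y=\cO_X$ for all resolutions. The second property implies the first by Grothendieck duality. A normal variety $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some $\Q$--divisor $\Delta\geq0$.

For a positive integer $w$, we write $\langle w\rangle$ for the largest power of $p$ dividing $w$.

Let $k$ be algebraically closed. For a closed point $z$ of a $k$--scheme $Z$ of finite type, $J_m(Z,z)$ is the scheme of maps $\Spec k[\tau]/(\tau^{m+1})\to Z$ centred at $z$. Rescaling $\tau$ makes it a cone, so each of its components contains the constant jet. For an ideal $\fa\subset k[x_1,\dots,x_n]$, we put $J_m(\fa)=J_m(V(\fa),0)$ and
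\[
\ell(\fa)=n-\sup_{m\geq0}\frac{\dim J_m(\fa)}{m+1},
\]
with $\ell(\fa)=\infty$ if $0\notin V(\fa)$. This is Musta\c{t}\u{a}'s expression for the log canonical threshold; see \cite{Zhu17} for positive characteristic. A jet lies in $J_m(\fa^j)$ exactly when $\fa$ has order at least $(m+1)/j$ along it. Hence
\begin{equation}\label{eq:power}
\ell(\fa^j)\geq \ell(\fa)/j .
\end{equation}

\subsection{Riemann--Zariski spaces}
Let $A$ be a domain and $K$ a finitely generated extension of $\Frac A$. We denote by $\RZ(K/A)$ the space of valuation rings of $K$ containing $A$, and we set $\RZ(A)=\RZ(\Frac A/A)$. Valuations are written multiplicatively. The sets $\{|u_1|\leq1,\dots,|u_r|\leq1\}$ form a basis of quasi--compact open sets, and $\cO^+$ is the sheaf of elements $h\in K$ with $|h|\leq1$.

A \emph{model} is an integral projective $A$--scheme with function field $K$. The ringed space $(\RZ(K/A),\cO^+)$ is the limit of all models $M$, with projections $\spe\colon\RZ(K/A)\to M$. We use the standard properties of cohomology on limits of spectral spaces \cite[Chapter 0, \S3]{FK18}. In particular, cohomology commutes with filtered colimits, and for every abelian sheaf $\mathcal F$ we have
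\begin{equation}\label{eq:limit}
H^i(\RZ(K/A),\mathcal F)=\varinjlim_M H^i(M,\spe_*\mathcal F).
\end{equation}

\begin{defn}
A \emph{gauge} $\lambda$ on $\RZ(K/A)$ assigns to each valuation an element of the divisible hull of its value group, and is locally of the form $|u|^t$ with $u\in K^\times$ and $t\in\Q$. It is \emph{integral} if we can always take $t=1$. We write $\cO(\lambda)$ for the sheaf of elements $h\in K$ with $|h|\leq\lambda$.
\end{defn}

Products, rational powers and maxima of gauges are gauges. For example, a nonzero ideal $\fa=(f_1,\dots,f_r)\subset A$ defines the gauge $|\fa|=\max_l|f_l|$.

An integral gauge comes from a Cartier divisor on some model, and every gauge has an integral power. If $\lambda^N=|u|$ over an affine open subset $\Spec B$ of a model, then the sections of $\cO(\lambda)$ there are the elements $h$ for which $h^N/u$ is integral over $B$. Thus $\spe_*\cO(\lambda)$ is quasi--coherent on a cofinal set of models. By \eqref{eq:limit}, the cohomology of $\cO(\lambda)$ therefore commutes with localization of $A$.

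For a variety $X$, the spaces $\RZ(A)$ of its affine open subsets glue to a space $\RZ(X)$ with a projection $\spe_X\colon\RZ(X)\to X$. This space does not change under projective birational morphisms.

\section{Proofs of the main theorems}

\subsection{Cohomology of discs}
Let $\rho$ be a gauge on $\RZ(K/A)$. The \emph{disc of radius $\rho$} is
\[
\bD=\{|\tau|\leq\rho\}\subset\RZ(K(\tau)/A),\qquad \pr\colon\bD\to\RZ(K/A).
\]
For a finite family $G$ of polynomials $G_l=\sum_jG_{l,j}\tau^j\in K[\tau]$, not all zero, we put $|G|=\max_l|G_l|$ and $\|G\|=\max_{l,j}|G_{l,j}|\rho^j$. The following result is a weighted version, over arbitrary valuation rings, of vanishing theorems for the rigid analytic disc (compare \cite{vdP82}).

\begin{prop}\label{prop:disc}
Assume that $\deg G_l\leq e$ for all $l$. Let $\eta\in\Q_{\geq0}$ satisfy $\eta e<1$, and let $\nu$ be a gauge on $\RZ(K/A)$. Then
\[
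R\pr_*\cO(\nu|G|^{-\eta})=\bigoplus_{j\geq0}\tau^j\,\cO(\nu\|G\|^{-\eta}\rho^{-j}).
\]
\end{prop}

\begin{proof}
Passing to stalks, we may assume that $A=V$ is a valuation ring of $K$. Then $\nu$ and $\rho$ are elements of the divisible hull $\Gamma$ of its value group. Set $\lambda=\nu|G|^{-\eta}$.

A section $h$ of $\cO(\lambda)$ on $\bD$ has no pole on $\bA^1_K$, because $\eta e<1$. So it is a polynomial, and the Gauss valuation of radius $\rho$ gives $\|h\|\leq\nu\|G\|^{-\eta}$. Conversely, every such polynomial is a section, since $|h|\leq\|h\|$ and $|G|\leq\|G\|$ on $\bD$. It remains to prove that the higher cohomology vanishes.

Let $\fP=\RZ(K(\tau)/V)$. A model of $K(\tau)$ is flat and projective over the local ring $V$ with one--dimensional fibres, so it is covered by two affine open sets. By \eqref{eq:limit}, the sheaf of any gauge on $\fP$ has no cohomology in degrees $\geq2$. Choose a rational number $0<t<1-\eta e$, and extend $\lambda$ to $\fP$ by
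\[
\lambda=\nu|G|^{-\eta}\max(1,|\tau|/\rho)^{-t}.
\]

\medskip\noindent\textbf{Claim.} $H^1(\fP,\cO(\lambda))=0$.\medskip

Let us first conclude from this. Choose $N\geq1$ and $u\in K$ with $|u|=\rho^N$, and set $\varphi=\tau^N/u$ and $\mu=\max(1,|\varphi|)$. The Koszul complex of $(1,\varphi)$ gives exact sequences
\[
0\to\cO(\lambda\mu^{j-1})\to\cO(\lambda\mu^j)^{\oplus2}\to\cO(\lambda\mu^{j+1})\to0 .
\]
Hence $\cO(\lambda\mu^j)$ has no higher cohomology for any $j\geq0$. On the models where $\varphi$ is a morphism to $\bP^1$, the disc corresponds to the complement of its polar divisor. Therefore $H^i(\bD,\cO(\lambda))=\varinjlim_jH^i(\fP,\cO(\lambda\mu^j))=0$ for $i>0$.

\medskip\noindent\textit{Proof of the claim.}
On $\RZ(K(\tau)/K)=\bP^1_K$, the sheaf $\cO(\lambda)$ is $\cO(-\infty)$. So $\cO(\lambda)\otimes_VK$ has no cohomology, and it is enough to show that $(\cO(\lambda)\otimes_VK)/\cO(\lambda)$ has no nonzero section. We may assume $\Gamma\neq1$.

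A section is given by a finite cover of $\fP$ by basic open sets $U_i$, a constant $C\in\Gamma$, and functions $h_i\in K(\tau)$ with $|h_i|\leq C\lambda$ on $U_i$ and $|h_i-h_j|\leq\lambda$ on $U_i\cap U_j$. The function $\theta=\max(1,|h_i|/\lambda)$ does not depend on $i$, and the support of the section is $\{\theta>1\}$. Suppose that it is not empty. Being closed, it contains a valuation $w$ dominating $V$. Extend $w$ to $\overline K(\tau)$. This fixes a valuation of $\overline K$, with value group $\Gamma$.

Let $\Sigma\subset\overline K$ be a finite set containing $0$ and all zeros and poles of the nonzero functions among the $h_i$, the $G_l$ and those defining the $U_i$. Choose $a\in\Sigma$ minimizing $r=|\tau-a|_w$. Then
\begin{equation}\label{eq:gauss}
|\tau-b|=\max(r,|a-b|)\qquad\text{for all }b\in\Sigma .
\end{equation}
So the conditions $w\in U_i$ and $\theta(w)>1$ depend only on finitely many comparisons of $r$ with elements of $\Gamma$. As $\Gamma$ is densely ordered without endpoints, we may replace $w$ by the Gauss valuation $w_{a,r}$ with centre $a$ and some radius $r\in\Gamma$.

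Fix $a\in\Sigma$ and let $r$ vary in $\Gamma$. By \eqref{eq:gauss}, finitely many closed intervals cover $\Gamma$, on each of which $w_{a,r}$ stays in one $U_i$ and $|h_i|/\lambda$ is either zero or a constant times $r^\beta$. These functions are bounded. Thus $\beta\geq0$ for small $r$. For large $r$ the exponent $\beta$ is not an integer, so $\beta<0$ and eventually $\theta=1$. It follows that $\theta(w_{a,r})$ attains a maximum $>1$ on $\Sigma\times\Gamma$. Choose a maximizing pair $(a,r)$ with $r$ as large as possible, and put $w=w_{a,r}$.

The residue field of $w$ is the function field of a projective line. After division by a common constant, all the $h_i$ with $w\in U_i$ have the same nonzero residue $\bar h$. Note that along every path $r'\mapsto w_{a',r'}$, the function $\lambda^{-1}$ is piecewise monomial with exponents in $[0,\eta e+t]\subset[0,1)$.

Suppose that $\bar h$ has a pole at a finite point. This point is the reduction of some $a'\in\Sigma$ with $w_{a',r}=w$. For $r'$ slightly smaller than $r$, the exponent of $\theta(w_{a',r'})$ is then negative, which contradicts maximality. So $\bar h$ is a polynomial. But then the exponent of $\theta(w_{a,r'})$ is nonnegative for $r'$ slightly larger than $r$, which contradicts the choice of $r$.
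\end{proof}

Applying Proposition~\ref{prop:disc} with $\rho=1$ to one variable at a time, we obtain the following.

\begin{cor}\label{cor:polydisc}
Let $G$ be a finite family in $K[u]=K[u_1,\dots,u_r]$ of polynomials of degree at most $e$, not all zero, and let $\|G\|$ be the maximum of the absolute values of their coefficients. Let $\eta$ and $\nu$ be as above. Then the derived direct image of $\cO(\nu|G|^{-\eta})$ under $\RZ(K(u)/A[u])\to\RZ(K/A)$ is $\cO(\nu\|G\|^{-\eta})[u]$. \qed
\end{cor}

\subsection{Euler characteristics prime to $p$}
The next notion is modelled on the index defined by Euler characteristics in \cite{ELW15}, and the d\'evissage in Lemma~\ref{lem:CW} is of the kind used there.

\begin{defn}\label{def:unit}
An extension $L/K$ of fields of characteristic $p$ has \emph{unit index} if $L$ is the function field of a projective $K$--variety $P$ such that $\chi(P',\cO_{P'})$ is prime to $p$ for every projective birational morphism of varieties $P'\to P$. Dimensions are taken over $K$.
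\end{defn}

\begin{lem}\label{lem:descent}
Let $A$ be an excellent domain of characteristic $p$ with fraction field $K$, and let $\lambda_2\leq\lambda_1$ be gauges on $\RZ(A)$. Let $K'/K$ be a Galois extension of degree prime to $p$ over which both gauges become integral, and let $L/K'$ have unit index. Then the pullback
\[
H^i\bigl(\RZ(A),\cO(\lambda_1)/\cO(\lambda_2)\bigr)\to H^i\bigl(\RZ(L/A),\cO(\lambda_1)/\cO(\lambda_2)\bigr)
\]
is injective for all $i$.
\end{lem}

\begin{proof}
The normalizations in $K'$ of the models of $K$ are cofinal among the models of $K'$. They are finite, and averaging over the Galois group splits the pullback on the sheaves $\spe_*\cO(\lambda_1)$ and $\spe_*\cO(\lambda_2)$ compatibly. By \eqref{eq:limit}, the pullback to $\RZ(K'/A)$ is injective.

Now consider morphisms $\psi\colon M'\to M$ from a model of $L$ to a model of $K'$ with three properties: the map $\cO(\lambda_2)\to\cO(\lambda_1)$ comes from an inclusion of line bundles on $M$; the generic fibre of $\psi$ dominates the variety $P$ of Definition~\ref{def:unit}; and $\psi$ is flat. By flattening \cite{RG71}, they are cofinal on both sides. The complex $R\psi_*\cO_{M'}$ is perfect, and its rank $\chi$ is prime to $p$. The composite of unit, multiplication and trace
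\[
\cO_M\to R\psi_*\cO_{M'}\to R\mathcal{H}om(R\psi_*\cO_{M'},R\psi_*\cO_{M'})\to\cO_M
\]
is multiplication by $\chi$. By the projection formula, $\psi^*$ is injective on the cohomology of every coherent sheaf. We conclude by passing to the colimit.
\end{proof}

\begin{lem}\label{lem:CW}
Let $K$ be a field of characteristic $p$. Grade $K[y_1,\dots,y_N]$ by positive weights $w_i$, and let $h_1,\dots,h_r$ be homogeneous of positive degrees $d_j$. If $\sum_j\langle d_j\rangle<\sum_i\langle w_i\rangle$, then the $h_j$ have a nonzero common zero over an extension $L/K$ of unit index.
\end{lem}

\begin{proof}
Let $B=K[y]/(h_1,\dots,h_r)$. The Koszul homology modules of the $h_j$ are finite graded $B$--modules, and the alternating sum of their Hilbert series is
\[
\prod_j(1-T^{d_j})\Big/\prod_i(1-T^{w_i}).
\]
Modulo $p$, the polynomial $1-T^w$ vanishes to order $\langle w\rangle$ at $T=1$. So the reduction of this series has a pole at $T=1$, and is not a polynomial. Hence some finite graded $B$--module $H$ has $\dim_KH_j$ prime to $p$ for infinitely many $j$. For large $j$ this dimension is $\chi(\Proj B,\widetilde{H(j)})$.

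By d\'evissage, there is a closed subvariety $P\subset\Proj B$ with $\chi(P,\cO_P)$ prime to $p$. Choose one of minimal dimension. Then every coherent sheaf on $P$ with smaller support has Euler characteristic divisible by $p$. So $\chi(P',\cO_{P'})\equiv\chi(P,\cO_P)\pmod p$ for every projective birational $P'\to P$, and $L=K(P)$ has unit index.

Write $P=\Proj B'$ for a graded domain $B'$ which is a quotient of $B$. Inverting its nonzero homogeneous elements gives a Laurent polynomial ring over $L$. Setting the variable equal to $1$ gives the required zero.
\end{proof}

For the rest of this subsection and in the next one, $k$ is algebraically closed and $k[x]=k[x_1,\dots,x_n]$. We write an $m$--jet centred at $0$ as $\sum_{j=1}^my_j\tau^j$, and we give the $n$ coordinates of $y_j$ weight $j$. Put $\sigma(m)=\sum_{j=1}^m\langle j\rangle$.

\begin{lem}\label{lem:cut}
Let $\fa\subset k[x]$ be an ideal with $0\in V(\fa)$ and $\ell(\fa)>1$. If $m$ is a large power of $p$, then there are homogeneous $h_i\in k[y]$ of positive degrees whose only common zero on $J_m(\fa)$ is the origin, and such that
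\[
\sum_i\langle\deg h_i\rangle<(n-1)\sigma(m).
\]
\end{lem}

\begin{proof}
Let $m=p^N$. Let $B_e\subset J_m(\fa)$ be the locus where $y_j=0$ for all $j$ not divisible by $p^e$, and let $b_e=\dim B_e$. Then $B_{N+1}=\{0\}$. For $e\leq N$, the substitution $\tau\mapsto\tau^{p^e}$ identifies $J_{m/p^e}(\fa)$ with $B_e$.

For $e=N,\dots,0$ in turn, we choose $b_e-b_{e+1}$ general forms of degree $d_e=p^e\,m!/\langle m!\rangle$. We claim that each new form is nonzero on every positive--dimensional component of the zero set of the previous forms in every $B_{e'}$. Indeed, by induction the first $b_{e+1}$ forms cut $B_{e+1}$ down to the origin. So on each such component, some coordinate whose weight is not divisible by $p^{e+1}$ is nonzero, and this coordinate has a power of degree $d_e$. This proves the claim, and at the end the forms cut $B_0$ down to the origin.

Set $c_0=1$ and $c_e=p^e-p^{e-1}$ for $1\leq e\leq N$. Then
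\[
\sum_ec_e=m,\qquad \sum_ec_e\frac m{p^e}=\sigma(m)=m\Bigl(1+N\,\frac{p-1}p\Bigr).
\]
Since $b_e\leq(n-\ell(\fa))(m/p^e+1)$, we get
\[
\sum_i\langle\deg h_i\rangle=\sum_ep^e(b_e-b_{e+1})=\sum_ec_eb_e\leq(n-\ell(\fa))(\sigma(m)+m).
\]
As $\sigma(m)/m\to\infty$, this is less than $(n-1)\sigma(m)$ for large $N$.
\end{proof}

\subsection{A vanishing theorem on affine space}
Let $A$ be the local ring of $\bA^n_k$ at the origin, and let $\fS=\RZ(A)$.

\begin{thm}\label{thm:vanishing}
We have $R\Gamma(\fS,\cO^+)=A$. If $\fa\subset k[x]$ is a nonzero ideal with $\ell(\fa)>1$, then also $R\Gamma(\fS,\cO(|\fa|^{-1}))=A$.
\end{thm}

\begin{proof}
Let $\fa$ be generated by nonzero polynomials $f_1,\dots,f_r$ of degree at most $e_0$. Corollary~\ref{cor:polydisc} over $k$, followed by localization, gives
\begin{equation}\label{eq:base}
R\Gamma(\fS,\cO(|\fa|^{-s}))=A\qquad\text{if }s\geq0\text{ and }se_0<1 .
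\end{equation}
This proves the first assertion. For the second, we may assume $0\in V(\fa)$.

Fix $m$ and forms $h_i$ as in Lemma~\ref{lem:cut}. Choose $t\in\Q$ and $\eta,\delta\in\Z_{(p)}$ with
\[
\frac1{m+1}<t<\frac1m,\qquad 0<2\eta<\frac1{me_0},\qquad 0<\delta\leq\eta(1-tm).
\]
We will show that for every $s\in\Z_{(p)}$ with $2\eta\leq s\leq1$ and every $i\geq0$, the map
\begin{equation}\label{eq:goal}
H^i(\fS,\cO(|\fa|^{-s}))\to H^i\bigl(\fS,\cO(|\fa|^{-s})/\cO(|\fa|^{-s+\delta})\bigr)
\end{equation}
is zero. Then $H^i(\cO(|\fa|^{-s+\delta}))\to H^i(\cO(|\fa|^{-s}))$ is surjective. Finitely many such steps lead from $s=1$ into the range of \eqref{eq:base}, which proves the theorem.

\medskip\noindent\textit{Step 1: construction of a curve.}
Introduce variables $u_1,\dots,u_r$, and put $\Phi=\sum_lu_lf_l$. On $\RZ(A[u])$ we have $|\Phi|\leq|\fa|\leq1$. Consider there the gauges
\[
\lambda_1=|\Phi|^{-(s-\eta)}|\fa|^{-\eta},\qquad\lambda_2=\lambda_1|\fa|^\delta .
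\]
They become integral over a Galois extension $K'/k(x,u)$ of degree prime to $p$, obtained by adjoining roots of $\Phi$ and of the $f_l$. Expand
\[
f_l\Bigl(x+\sum_{j=1}^my_j\tau^j\Bigr)=\sum_{j\geq0}f_{l,j}(x,y)\tau^j,\qquad \Phi_j=\sum_lu_lf_{l,j}.
\]
Here $f_{l,j}$ and $\Phi_j$ are homogeneous of degree $j$ in $y$. The $p$--parts of the degrees of $\Phi_1,\dots,\Phi_m$ and of the $h_i$ add up to less than $n\sigma(m)$. By Lemma~\ref{lem:CW}, these forms have a nonzero common zero $a=(a_1,\dots,a_m)$ over an extension $L/K'$ of unit index. Set
\[
\gamma=x+\sum_{j=1}^ma_j\tau^j,\qquad G_l=f_l(\gamma)\in L[\tau],\qquad\fT=\RZ(L/A[u]).
\]

Since $0\leq s-\eta<1$ and $\Phi$ is linear in $u$, Corollary~\ref{cor:polydisc} applies to $\lambda_1$ and $\lambda_2$. The derived direct images of their sheaves on $\fS$ are $\cO(|\fa|^{-s})[u]$ and $\cO(|\fa|^{-s+\delta})[u]$. Together with Lemma~\ref{lem:descent}, this shows that the target of \eqref{eq:goal} injects into $H^i(\fT,\cO(\lambda_1)/\cO(\lambda_2))$. So it suffices to prove that the pullback
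\begin{equation}\label{eq:goal2}
H^i(\fS,\cO(|\fa|^{-s}))\to H^i\bigl(\fT,\cO(\lambda_1)/\cO(\lambda_2)\bigr)
\end{equation}
is zero.

\medskip\noindent\textit{Step 2: estimates on a disc.}
On $\fT$, consider the gauge $\kappa=\max_j|a_j|^{1/j}$, where $|a_j|$ is the largest absolute value of a coordinate of $a_j$. A form of degree $j$ in $A[u][y]$ has absolute value at most $\kappa^j$ at $a$. By the choice of the $h_i$ and Nakayama's lemma, the ideal of $A[y]$ generated by the $h_i$ and the $f_{l,j}$ with $0\leq j\leq m$ contains a power of every coordinate. Evaluating at $a$, we find
\begin{equation}\label{eq:contact}
\max_{l,\ 0\leq j\leq m}|f_{l,j}(x,a)|\,\kappa^{-j}=1 .
\end{equation}
Let $\pr\colon\bD\to\fT$ be the disc of radius $\rho=\kappa^{-1}|\Phi|^t$. From \eqref{eq:contact} and $G_l(0)=f_l$ we get
\begin{equation}\label{eq:growth}
\|G\|\geq|\Phi|^{tm}\qquad\text{and}\qquad\|G\|\geq|\fa| .
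\end{equation}

Let $\fT^\flat\subset\fT$ and $\bD^\flat\subset\bD$ be the closed subsets where $|\Phi|<1$. On $\bD^\flat$ we have $|\gamma-x|\leq|\Phi|^t<1$. So the field embedding $k(x)\to L(\tau)$, $x\mapsto\gamma$, induces a continuous map $\gamma\colon\bD^\flat\to\fS$. Since $\Phi_1,\dots,\Phi_m$ vanish at $a$, we also have
\[
\Bigl|\sum_lu_lG_l-\Phi\Bigr|\leq|\Phi|^{t(m+1)}<|\Phi|\qquad\text{on }\bD^\flat .
\]
Hence $|G|\geq|\Phi|$ there. As $s\geq2\eta$, it follows that
\begin{equation}\label{eq:bound}
\gamma^*|\fa|^{-s}=|G|^{-s}\leq\lambda\coloneqq|\Phi|^{-(s-2\eta)}|G|^{-2\eta}\qquad\text{on }\bD^\flat .
\end{equation}

\medskip\noindent\textit{Step 3: evaluation at the centre.}
The sheaves $\cN=\cO(\lambda)/\cO(\lambda|\Phi|)$ and $\cO(\lambda_1)/\cO(\lambda_2)$ are supported on $\bD^\flat$ and $\fT^\flat$ respectively. By \eqref{eq:bound}, pullback along $\gamma$ gives a map $H^i(\fS,\cO(|\fa|^{-s}))\to H^i(\bD,\cN)$.

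Composition with the $\tau$--adic valuation defines a continuous section $o\colon\fT\to\bD$ of $\pr$, and $\gamma\circ o$ is the projection $\fT^\flat\to\fS$. We have
\[
o^*\lambda=|\Phi|^{-(s-2\eta)}|\fa|^{-2\eta}\leq\lambda_1,\qquad o^*\lambda\cdot|\Phi|\leq\lambda_2 .
\]
So evaluation at $\tau=0$ is a map $o^{-1}\cN\to\cO(\lambda_1)/\cO(\lambda_2)$, and \eqref{eq:goal2} factors through the map on cohomology induced by
\begin{equation}\label{eq:eval}
R\pr_*\cN\to\cO(\lambda_1)/\cO(\lambda_2).
\end{equation}

We have $2\eta\deg G_l<1$. By Proposition~\ref{prop:disc}, the complex $R\pr_*\cN$ is a sheaf. Its local sections are represented by polynomials in $\tau$ whose constant terms are bounded by
\[
|\Phi|^{-(s-2\eta)}\|G\|^{-2\eta}\leq|\Phi|^{-(s-2\eta)-tm\eta}|\fa|^{-\eta}=\lambda_1|\Phi|^{\eta(1-tm)}\leq\lambda_2 ,
\]
where we used both inequalities in \eqref{eq:growth}. Hence \eqref{eq:eval} is zero, and so is \eqref{eq:goal2}.
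\end{proof}

\subsection{Zero loci}
In this subsection, $k=\overline{\bF}_p$.

\begin{defn}
A $k$--scheme $Z$ of finite type satisfies \emph{condition} (J) at a closed point $z$ if $\cO_{Z,z}$ is a complete intersection domain, say of dimension $d$, and if for every nonzero $g\in\fm_z$ there is an $\varepsilon>0$ such that
\[
\dim J_m(V(g),z)\leq(d-\varepsilon)(m+1)\qquad\text{for all }m\geq0 .
\]
\end{defn}

In characteristic zero, Musta\c{t}\u{a} \cite{Mus01} characterized rational complete intersections by their jet schemes. The next result plays this role for us.

\begin{prop}\label{prop:J}
If $Z$ satisfies \textup{(J)} at $z$, then $R\Gamma(\RZ(\cO_{Z,z}),\cO^+)=\cO_{Z,z}$.
\end{prop}

\begin{proof}
Write $\cO_{Z,z}=A/I$, where $A$ is the local ring of $\bA^n$ at $0$ and $I$ is generated by a regular sequence of polynomials $f_1,\dots,f_c$, with $c\geq1$. Let $\fZ=\RZ(A/I)$, and let $Z'$ be the blow--up of a nonzero ideal of $A/I$. It is enough to show that $H^i(Z',\cO_{Z'})\to H^i(\fZ,\cO^+)$ is zero for $i>0$ and has image $A/I$ for $i=0$.

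Let $S'\to\Spec A$ be the blow--up of the preimage of this ideal, and choose a polynomial $g\notin I$ in that preimage. Then $Z'\subset S'$ is a closed subscheme, and its ideal $\cI$ agrees with $I$ where $g\neq0$. Let $K^+=[\Lambda^c\to\dots\to\Lambda^1]$ be the truncated Koszul complex of $f$ on $S'$, with $\Lambda^1$ in degree $0$. The map $\partial\colon K^+\to\cI$ becomes a quasi--isomorphism after inverting $g$. So there are $N\geq1$ and a morphism $\beta\colon\cI\to K^+$ in the derived category of $S'$ with $\partial\beta=g^N$.

Put $\fb=(f_1,\dots,f_c,g^N)$. Condition (J) gives $\ell(\fb)>c$, so $\ell(\fb^j)>1$ for $1\leq j\leq c$ by \eqref{eq:power}. On $\fS=\RZ(A)$, contraction with $f$ defines a complex $\cK$ with terms
\[
\cK^{-j}=\Lambda^j(k^c)\otimes_k\cO(|\fb|^{-j}),\qquad0\leq j\leq c .
\]
By Theorem~\ref{thm:vanishing}, $R\Gamma(\fS,\cK)$ is the Koszul complex of $f$ over $A$. The complex $\cK$ is exact on the open set $\{|I|\geq|g|^N\}$. This set and $\fU=\{|I|\leq|g|^N\}$ cover $\fS$, so
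\begin{equation}\label{eq:koszul}
R\Gamma(\fU,\cK)=R\Gamma(\fS,\cK)=A/I .
\end{equation}

Write $\cK$ as the cone of $\cK^+\to\cO^+$. On $\fU$ we have $|\fb|=|g|^N$, so multiplication by $g^{-N}$ is a map of complexes $\spe^{-1}K^+\to\cK^+$. The composite
\[
\spe^{-1}\cI\xrightarrow{\ g^{-N}\beta\ }\cK^+\longrightarrow\cO^+
\]
is a map of sheaves. It is the natural one, because this is true after multiplying by $g^N$. Taking cones, we obtain a morphism $\spe^{-1}\cO_{Z'}\to\cK$ in the derived category of $\fU$ which is compatible with $\spe^{-1}\cO_{S'}\to\cO^+$.

The regular local ring $A_I$ is dominated by a valuation ring with the same fraction field and the same residue field. Composition with this valuation defines a continuous map $\iota\colon\fZ\to\fU$ lying over $Z'\subset S'$. The residue map $\iota^{-1}\cO^+\to\cO^+$ kills the $f_j/g^N$, so it extends to $\iota^{-1}\cK\to\cO^+$. On $\fZ$, the composite $\spe^{-1}\cO_{Z'}\to\iota^{-1}\cK\to\cO^+$ is the natural map of sheaves, as we see by composing with the surjection from $\spe^{-1}\cO_{S'}$. Thus $H^i(Z',\cO_{Z'})\to H^i(\fZ,\cO^+)$ factors through $H^i(\fU,\cK)$, and we conclude by \eqref{eq:koszul}.
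\end{proof}

In the next proposition, $Z$ is not assumed to be reduced, irreducible, or of the expected dimension. The passage from $m$--jets to arcs follows the proofs of inversion of adjunction in \cite{EMY03,EM04,IR17}. We carry it out by counting points, in the spirit of \cite{AA18}.

\begin{prop}\label{prop:zero}
Let $X$ be a normal affine variety of dimension $d\geq1$, with a resolution $\pi\colon Y\to X$ such that $\pi_*\omega_Y=\omega_X$. Let $Z$ be the zero scheme of a section of a vector bundle $\cE$ on a smooth variety $M$, where $\dim M-\operatorname{rk}\cE=d$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a projective morphism $\psi\colon Z\to X$ with connected fibres which is an isomorphism over the smooth locus of $X$;
\item the line bundle $(\omega_M\otimes\det\cE)|_Z$ is globally generated.
\end{enumerate}
Then $Z$ is integral and satisfies \textup{(J)} at every closed point.
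\end{prop}

\begin{proof}
Let $U\subset X$ be a dense smooth open subset over which $\pi$ is an isomorphism, and let $Z_0\subset Z$ be the closure of $\psi^{-1}(U)\cong U$. Fix a closed point $z\in Z_0$. Near $z$, write $Z=V(f_1,\dots,f_c)\subset\bA^n$ with $n-c=d$ and $z=0$.

The residue form $\Omega=dx_1\wedge\dots\wedge dx_n/(df_1\wedge\dots\wedge df_c)$ corresponds by adjunction to a generator of $(\omega_M\otimes\det\cE)|_Z$ at $z$. By (b), it is the product of a unit at $z$ and a global section $\Omega_0$. By (a) and normality, $\Omega_0$ defines a section of $\omega_X$. Hence $\Omega_0$ is a regular $d$--form on $Y$.

Let $g$ be a polynomial which vanishes at $z$ but not on $Z_0$. Choose a nonzero $g_0\in\cO(X)$ which is divisible by $g$ in $\cO_{Z_0,z}$. Let $E\subset Y$ be the divisor of $g_0$, and let $E_m$ be its full scheme of $m$--jets. By \cite[Theorem B]{Zhu17} and the positivity of log canonical thresholds proved there, we have $\dim E_m\leq(d-\varepsilon)(m+1)$ for some $\varepsilon>0$ and all $m$.

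\medskip\noindent\textbf{Claim.} $\dim J_m(Z\cap V(g),z)\leq\dim E_m$ for all $m$.\medskip

\noindent\textit{Proof of the claim.}
Let $C$ be a component of $J_m(Z\cap V(g),z)$. It contains the constant jet. Choose a polynomial $h$ in the ideal of $c$--minors of the Jacobian matrix of $f$ which, near $z$, vanishes on $Z\setminus U$ but not on $Z_0$. Choose an arc $\gamma$ on $Z_0$ centred at $z$ with $h(\gamma)\neq0$. After substituting $\tau^{m+1}$ for $\tau$, its $m$--jet is constant. Put $e=\ord h(\gamma)$ and $N=\max(m,2e)+1$, and fix $m'\geq N+e$.

Let $C'$ be the set of $m'$--jets of $Z$ which lie over $C$ and satisfy $\ord h\leq e$. It contains the truncation of $\gamma$, and it is open in a subset of $C\times\bA^{n(m'-m)}$ defined by $c(m'-m)$ equations. Hence
\begin{equation}\label{eq:lower}
\dim C'\geq\dim C+d(m'-m).
\end{equation}

Let $\bF_q$ be a finite field over which all these data are defined. Put $O=\bF_q[[\tau]]$, with Haar measure of total mass $1$. Let $B\subset O^n$ be the set of points whose $m$--jet lies in $C$ and which satisfy $\ord h\leq e$. It is a union of balls $x_0+\tau^NO^n$. On such a ball, the elementary divisors of the Jacobian matrix at $x_0$ have order at most $e<N$. So in suitable linear coordinates
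\[
f(x_0+\tau^Ny)=f(x_0)+\tau^N\Delta\bigl((y_1,\dots,y_c)+\tau(\cdots)\bigr),
\]
where $\Delta$ is a $c\times c$ matrix with $\tau^eO^c\subset\Delta O^c$. By Hensel's lemma, $f$ sends the Haar measure of the ball to a multiple of the Haar measure of $f(x_0)+\tau^N\Delta O^c$. The image of the measure of $B$ therefore has constant density on $\tau^{m'+1}O^c$. This density is the fibre integral over $0$, so
\[
\#C'(\bF_q)=q^{(n-c)(m'+1)}\int_{B\cap\{f=0\}}|\Omega| .
\]

A point of $B\cap\{f=0\}$ is an arc on $Z_0$ centred at $z$ with generic point in $U$. It determines, and is determined by, a point of $Y(O)$, and along this point $\ord g_0\geq m+1$. Moreover, $|\Omega|=|\Omega_0|$ is bounded by the canonical measure on $Y(O)$, because $\Omega_0$ is regular on $Y$. So the integral is at most $q^{-d(m+1)}\#E_m(\bF_q)$. Letting $q$ vary, the Lang--Weil estimates give $\dim C'\leq\dim E_m+d(m'-m)$. With \eqref{eq:lower}, this proves the claim.\medskip

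Suppose that another irreducible component $Z_1$ of $Z$ passes through $z$. Then $\dim Z_1\geq d$. The dimension of the cone $J_m(Z_1,z')$ is upper semicontinuous in $z'$, so $\dim J_m(Z_1,z)\geq dm$. Choosing $g$ to vanish on $Z_1$, we contradict the claim for large $m$.

Thus no other component meets $Z_0$. As $\psi(Z_0)=X$ and the fibres of $\psi$ are connected, $Z$ is irreducible of dimension $d$. It is therefore a local complete intersection, and it is integral because it is generically reduced. The claim now gives (J).
\end{proof}

Taking $X=Y=Z=M$ and $\cE=0$, we see that smooth varieties satisfy (J). By Proposition~\ref{prop:J}, we have $R(\spe_Y)_*\cO^+=\cO_Y$ for smooth $Y$. Hence for every resolution $\pi\colon Y\to X$ of a variety over $k$,
\begin{equation}\label{eq:RZ}
R\pi_*\cO_Y=R(\spe_X)_*\cO^+ .
\end{equation}

For Theorem~\ref{thm:elkik}, we need that (J) ascends from a Cartier divisor.

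\begin{lem}\label{lem:ascent}
Let $z\in Z$ be a closed point, and let $t\in\fm_z$ be a nonzerodivisor. If $Z'=V(t)$ satisfies \textup{(J)} at $z$, then so does $Z$.
\end{lem}

\begin{proof}
The ring $\cO_{Z,z}$ is a complete intersection domain; let $d$ be its dimension. We have $\dim J_m(Z',z)\leq(d-1)(m+1)$. This is clear if $d=1$, and otherwise it follows by applying (J) to a nonzero element of $\fm_z^{m+1}\cO_{Z',z}$.

Write a nonzero $g\in\fm_z$ as $t^ag'$ with $g'\notin(t)$. As sets,
\[
J_m(V(g),z)\subset J_m(V(g'^{\,a+1}),z)\cup J_m(V(t^{a+1}),z).
\]
If the first cone on the right is not empty, then $m$ homogeneous equations cut it down to $J_m(Z'\cap V(g'^{\,a+1}),z)$. So its dimension is at most $(d-1-\varepsilon)(m+1)+m$ for some $\varepsilon>0$. The second is cut down to $J_m(Z',z)$ by at most $(m+1)a/(a+1)$ homogeneous equations. So its dimension is at most $(d-1/(a+1))(m+1)$.
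\end{proof}

\subsection{Rationality results}
We now construct the zero loci to which Proposition~\ref{prop:zero} applies. In the next two lemmas, $k=\overline{\bF}_p$ and $S$ is smooth and affine.

\begin{lem}\label{lem:det}
Let $X\subset S$ be a normal variety given as in Definition~\ref{def:det} by a map $\varphi\colon\cO_S^a\to\cO_S^b$ and $c_0$ functions. Let $\Gr$ be the Grassmannian of $(a-r)$--dimensional subspaces of $k^a$, with tautological subbundle $\cU$. Let $Z\subset M=S\times\Gr$ be the zero scheme of the section of
\[
\cE=\mathcal{H}om(\cU,\cO^b)\oplus\cO^{c_0}
\]
given by $\varphi|_{\cU}$ and these functions. Then $\dim M-\operatorname{rk}\cE=\dim X$, and $\psi\colon Z\to X$ satisfies \textup{(a)} and \textup{(b)} of Proposition~\ref{prop:zero}. If $\dim Z=\dim X$, then $R^i\psi_*\cO_Z=0$ for $i>0$.
\end{lem}

\begin{proof}
The equality of dimensions is immediate. The fibres of $\psi$ are Grassmannians, and $\psi$ is an isomorphism where $\varphi$ has rank $r$. At a closed point where the rank is smaller, the $(r+1)$--minors lie in the square of the maximal ideal, so $X$ is singular there. This gives (a). For (b), we have
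\[
\omega_M\otimes\det\cE=\omega_S\boxtimes(\det\cU^\vee)^{\otimes(b-a)},\qquad b\geq a .
\]

If $\dim Z=\dim X$, then the Koszul complex of the section resolves $\cO_Z$. So we must show that the derived direct image of this complex on $S$ lies in degrees $\leq0$. This property is preserved by base change and by adding the $c_0$ functions. We may therefore assume that $c_0=0$ and that $\varphi$ is the generic matrix. Then $Z$ is a vector bundle over $\Gr$, and $H^i(Z,\cO_Z)=H^i(\Gr,\operatorname{Sym}(\cQ^{\oplus b}))$ with $\cQ=\cO^a/\cU$. By the Cauchy formula, this symmetric algebra is filtered by Schur functors of $\cQ$. These have no higher cohomology by Kempf's vanishing theorem \cite{Kem76}.
\end{proof}

\begin{lem}\label{lem:aci}
Let $X\subset S$ be a normal Cohen--Macaulay variety of codimension three which is cut out by four equations, and let $x\in X$ be a closed point where it is not a complete intersection. After shrinking $S$ around $x$, the scheme $Z=\Proj\operatorname{Sym}\omega_X$ is a zero locus as in Proposition~\ref{prop:zero} and satisfies \textup{(a)} and \textup{(b)}. If $\dim Z=\dim X$, then $R^i\psi_*\cO_Z=0$ for $i>0$.
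\end{lem}

\begin{proof}
Condition (a) is clear. Choose generators $f_1,\dots,f_4$ of the ideal $I$ of $X$ such that the first three form a regular sequence, and let $I'=(f_1,f_2,f_3):I$. By linkage \cite{PS74}, we have $\omega_X\cong I'/(f_1,f_2,f_3)$, and $\cO_S/I'$ is Cohen--Macaulay with the cyclic canonical module $I/(f_1,f_2,f_3)$. So $I'$ is a Gorenstein ideal of codimension three. By \cite{BE77}, it is presented near $x$ by an alternating matrix $\Theta$ of odd size $2a+1$.

Consequently, $Z\subset M=S\times\bP^{2a}$ is defined by $\Theta v=0$ and three further equations which are linear in the homogeneous coordinates $v$. Since $v^{T}\Theta v=0$, the vector $\Theta v$ is a section of $\Omega^1_{\bP^{2a}}(2)$. Thus $Z$ is the zero scheme of a section of
\[
\cE=\Omega^1_{\bP^{2a}}(2)\oplus\cO(1)^{\oplus3}.
\]
This bundle has rank $2a+3=\dim M-\dim X$, and $\omega_M\otimes\det\cE=\omega_S\boxtimes\cO(1)$. This gives (b).

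The Koszul complex consists of copies of $\Omega^{2a-j}_{\bP^{2a}}(2a+1-2j-l)$ in homological degree $j+l$, where $0\leq j\leq 2a$ and $0\leq l\leq3$. By Bott's formula, such a bundle has cohomology in a degree $i>0$ only in two cases. Either $2j+l=2a+1$ and $i=2a-j$, or $j+l>2a+1$ and $i=2a$. In both cases $i<j+l$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variety $X$ is Cohen--Macaulay, by \cite{HE71} in case \ref{itm:det}. So it is enough to show that $R^i\pi'_*\cO_{Y'}=0$ for $i>0$ and every resolution $\pi'\colon Y'\to X$. This is local on $X$, and \ref{itm:two} is a special case of \ref{itm:det} by the Hilbert--Burch theorem. Thus we may assume that $X$ has positive dimension and is given by equations as in \ref{itm:det} or \ref{itm:aci} in an affine regular variety $S$.

We next reduce to $k=\overline{\bF}_p$. The varieties $S$ and $X$, the equations and both resolutions descend to a finitely generated subfield of $k$. They spread out over a smooth $\bF_p$--variety with this function field. After shrinking the base, the total spaces satisfy the same hypotheses as varieties over $\bF_p$. Now extend scalars to $\overline{\bF}_p$ and pass to connected components. By flat base change, the conclusion for these implies the conclusion for $X$.

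Local complete intersections are determinantal. So after shrinking $X$, we may take $\psi\colon Z\to X$ from Lemma~\ref{lem:det} or Lemma~\ref{lem:aci}. By Proposition~\ref{prop:zero}, $Z$ is integral, birational to $X$, and satisfies (J) everywhere. Hence $R(\spe_Z)_*\cO^+=\cO_Z$ by Proposition~\ref{prop:J}. Together with \eqref{eq:RZ}, this gives
\[
R\pi'_*\cO_{Y'}=R(\spe_X)_*\cO^+=R\psi_*\cO_Z .
\]
The last complex has no higher cohomology by Lemma~\ref{lem:det} or Lemma~\ref{lem:aci}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:klt}]
Suppose that $(X,\Delta)$ is klt. The order of a local section of $\omega_X$ along a prime divisor on $Y$ is an integer, and it is at least the discrepancy of that divisor. So it is nonnegative, and $\pi_*\omega_Y=\omega_X$. If $X$ is $F$--rational, the same equality holds by \cite{Smi97}. Theorem~\ref{thm:main} gives the first two vanishings. Induction along the Verschiebung filtration then gives $R\pi_*W_n\cO_Y=W_n\cO_X$ for all $n$, and we pass to the derived limit.
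\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elkik}]
We localize and spread out as in the proof of Theorem~\ref{thm:main}, this time including $D$ and a resolution of it. So we may assume that $k=\overline{\bF}_p$, that $X\subset S$ is as in Lemma~\ref{lem:det}, and that $D=X\cap V(t)$ for a function $t$ on $S$. Then $D$ is determinantal, with $t$ as one more equation. If $\psi\colon Z\to X$ is the zero locus attached to $X$, then the one attached to $D$ is $Z\cap V(t)$.

Since $D$ has rational singularities, Proposition~\ref{prop:zero} applies to it. So $Z\cap V(t)$ has dimension $\dim X-1$ and satisfies (J). In particular, along $\psi^{-1}(D)$ the equations of $Z$ together with $t$ form a regular sequence. By Lemma~\ref{lem:ascent}, $Z$ satisfies (J) at every closed point over $D$. As $\psi$ is proper with connected fibres, we may shrink $X$ around $D$ so that $Z$ is integral and birational to $X$.

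Let $x\in D$ be a closed point. By Proposition~\ref{prop:J}, we have $R(\spe_Z)_*\cO^+=\cO_Z$ over $\Spec\cO_{X,x}$. By \eqref{eq:RZ} and Lemma~\ref{lem:det},
\[
(R^i\pi_*\cO_Y)_x=(R^i\psi_*\cO_Z)_x=0\qquad\text{for }i>0 .
\]
The vanishing of $R^i\pi_*\omega_Y$ near $D$ follows by duality, since $X$ is Cohen--Macaulay.
\end{proof}

\end{document}
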